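\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Local well-posedness for quasi-linear NLS on the circle\\ by an elementary energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

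\begin{abstract}
We give a short proof of the theorem of Feola and Iandoli on the local well-posedness, for large data, of Hamiltonian quasi-linear and of parity preserving fully nonlinear Schr\"odinger equations on the circle. Once the equation is written as a real system, an explicit $2\times2$ matrix weight yields the energy estimates by integration by parts. No paradifferential calculus, diagonalization or reduction to constant coefficients is needed. The proof works in $H^s$ for every real $s\geq5$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&\ii u_t+u_{xx}+P*u+f(u,u_x,u_{xx})=0,\qquad x\in\T:=\R/2\pi\Z,\\
&u(0,\cdot)=u_0 .
\end{aligned}\right.
\end{equation}
Here $f:\C^3\to\C$ is smooth as a function of six real variables and has a zero of order at least two at the origin. The potential $P\in C^1(\T;\C)$ has real Fourier coefficients, and $P*u(x)=\int_\T P(x-y)u(y)\,dy$. The datum belongs to the Sobolev space $H^s=H^s(\T;\C)$, whose norm is
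\[
\|u\|_s^2:=\sum_{k\in\Z}\jk^{2s}|\hat u(k)|^2,\qquad
u(x)=\sum_{k\in\Z}\hat u(k)\frac{e^{\ii kx}}{\sqrt{2\pi}},\qquad \jk:=\sqrt{1+k^2}.
\]

On the real line, equations of this type were solved by Poppenberg \cite{Pop} and by Lim and Ponce \cite{LP}, and on $\R^d$ by Kenig, Ponce and Vega \cite{KPV}. On the circle there is no local smoothing, and some structure has to be imposed on $f$: Chihara \cite{Chi} and Christ \cite{Chr} found ill-posed examples in which $f$ does not even depend on $u_{xx}$. For Hamiltonian equations with small data, Baldi, Haus and Montalto \cite{BHM} obtained local solutions by a Nash--Moser scheme. Large data were treated by Feola and Iandoli \cite{FI}. They paralinearize the equation, reduce it to constant coefficients by four paradifferential changes of coordinates, and then run an iterative scheme.

The Hamiltonian case has since received two other proofs, both valid on $\T^d$. The one in \cite{FI2} dispenses with the reduction to constant coefficients. The one in \cite{Ian} uses a modified energy and artificial viscosity, and reaches $s>d/2+3$ for polynomial nonlinearities. Both rely on a paradifferential diagonalization of the system at orders two and one, and neither treats the fully nonlinear parity preserving case.

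Our purpose is to prove the whole result of \cite{FI} by integration by parts. We first recall its assumptions, writing $\del_{z_j},\del_{\bar z_j}$ for the Wirtinger derivatives.

\begin{hyp}[{\bf Hamiltonian structure}]\label{hypH}
There is a smooth function $F:\C^2\to\R$, with a zero of order at least three at the origin, such that for all smooth $u$
\[
f(u,u_x,u_{xx})=(\del_{\bar z_1}F)(u,u_x)-\del_x\big[(\del_{\bar z_2}F)(u,u_x)\big].
\]
\end{hyp}

\begin{hyp}[{\bf Parity preserving structure}]\label{hypP}
The potential $P$ is even, the function $f(z_1,z_2,z_3)$ is even in $z_2$, and $\del_{z_3}f$ is real valued.
\end{hyp}

Under Hypothesis \ref{hypH} we have $\del_{z_3}f=-\del_{z_2}\del_{\bar z_2}F$ and $\del_{\bar z_3}f=-\del_{\bar z_2}^2F$. Thus $\del_{z_3}f$ is real in both cases, and the two ellipticity conditions of \cite{FI} take the same form.

\begin{hyp}[{\bf Global ellipticity}]\label{hypE}
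The functions $1+\del_{z_3}f$ and $(1+\del_{z_3}f)^2-|\del_{\bar z_3}f|^2$ are bounded below on $\C^3$ by positive constants.
\end{hyp}

\begin{theo}[{\bf Local existence}]\label{main}
Let Hypothesis \ref{hypH} (resp.\ Hypothesis \ref{hypP}) and Hypothesis \ref{hypE} hold. Let $s\geq5$ be real and let $u_0\in H^s$ (resp.\ let $u_0\in H^s$ be even). Then \eqref{NLS} has a unique solution
\[
u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-2}),
\]
where, for given $f$ and $P$, the time $T>0$ is a non-increasing function of $\|u_0\|_5$ alone. In the parity preserving case $u$ is even in $x$. Furthermore
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\|u(t)\|_s\leq C\|u_0\|_s ,
\end{equation}
where, for given $f$ and $s$, the constant $C$ depends only on $\|u_0\|_5$ and $\|P\|_{C^1}$.
\end{theo}

Since $\|u_0\|_5\leq\|u_0\|_s$, this contains Theorem 1.1 of \cite{FI}, with the explicit value $s_0=5$. The same argument gives Theorem 1.2 of \cite{FI}.

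\begin{theo}[{\bf Local existence for small data}]\label{small}
Let Hypothesis \ref{hypH} (resp.\ Hypothesis \ref{hypP}) hold. There is $r_0>0$ such that, for data with $\|u_0\|_5\leq r_0$, Theorem \ref{main} remains true without Hypothesis \ref{hypE}.
\end{theo}

We also obtain continuous dependence on the datum in $H^s$; see Proposition \ref{final}. We have not tried to lower the regularity threshold. For polynomial Hamiltonians the condition $s>7/2$ of \cite{Ian} is better than ours, and our method is specific to one space dimension.

\subsection{Functional setting and ideas of the proof}

We identify $\C$ with $\R^2$, so that multiplication by $\ii$ is the matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We use the real scalar product $(u,v):=\mathrm{Re}\int_\T u\bar v\,dx$. Set
\[
Zu:=(u,u_x,u_{xx}),\qquad G(z):=z_3+f(z),\qquad z=(z_1,z_2,z_3)\in(\R^2)^3 .
\]
The equation in \eqref{NLS} becomes
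\begin{equation}\label{real}
u_t=\cG(u):=J\big(G(Zu)+P*u\big).
\end{equation}
We shall need the real $2\times2$ Jacobian matrices
\[
A(z):=D_{z_3}G(z),\qquad B(z):=D_{z_2}G(z).
\]
In complex notation $Ah=ah+b\bar h$, where $a=1+\del_{z_3}f$ is real and $b=\del_{\bar z_3}f$. Hence $A$ is \emph{symmetric}, with eigenvalues $a\pm|b|$.

From now on we assume Hypothesis \ref{hypH} or Hypothesis \ref{hypP}, and we fix $R>0$ such that
\begin{equation}\label{ell}
A(z)\ \text{ is positive definite for }\ |z|\leq 2R .
\end{equation}
Under Hypothesis \ref{hypE} every $R$ has this property. Without it every small $R$ does, because $A(0)$ is the identity. We let $X^s$ be $H^s$ in the Hamiltonian case, and the subspace of even functions of $H^s$ in the parity preserving case.

\emph{All constants may depend on $f$, on $R$ and on an upper bound for $\|P\|_{L^1}$. Any further dependence is stated or shown by subscripts.}

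We use three classical facts on Sobolev spaces. First, since $\sum_k\jk^{-2}\leq2\pi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\|Zh\|_{L^\infty}\leq\|h\|_3 .
\end{equation}
Second, for $0\leq\alpha\leq\beta$,
\begin{equation}\label{interp}
\prod_{i=1}^m\|h\|_{\sigma_i}\leq\|h\|_\alpha^{m-1}\|h\|_\beta
\qquad\text{whenever}\qquad\sum_{i=1}^m(\sigma_i-\alpha)_+\leq\beta-\alpha .
\end{equation}
This is clear if $\alpha=\beta$. Otherwise H\"older's inequality gives $\|h\|_{\sigma_i}\leq\|h\|_\alpha^{1-\theta_i}\|h\|_\beta^{\theta_i}$ with $\theta_i=(\sigma_i-\alpha)_+/(\beta-\alpha)$, and one uses $\sum\theta_i\leq1$ and $\|h\|_\alpha\leq\|h\|_\beta$. Third, for $\sigma>1/2$ the space $H^\sigma$ is an algebra, and composition with a smooth function maps its bounded sets to bounded sets \cite[Chapter 13]{Tay}. By the mean value formula and the bound $\|P*h\|_\sigma\leq\|P\|_{L^1}\|h\|_\sigma$, it follows that
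\begin{equation}\label{lip}
\cG:H^s\to H^{s-2}\ \text{ is Lipschitz on bounded sets, for every } s\geq3 .
\end{equation}
Note also that $\cG(0)=0$ and $\cG(X^s)\subset X^{s-2}$.

\medskip
We now describe the proof. Given a function $u$, we evaluate $A$ and $B$ at $Zu$ and define
\begin{equation}\label{Ln}
\cL_nv:=J\big(Av_{xx}+(nA_x+B)v_x\big),\qquad n=0,1,2,\dots
\end{equation}
Up to harmless terms, the derivative $v=\del_x^nu$ of a solution satisfies $v_t=\cL_nv$, and the difference $w$ of two solutions satisfies $w_t=\cL_0w$. The plain $L^2$ estimate for these equations loses derivatives. We use instead the energy $(M_nv,v)$, where
\begin{equation}\label{Mn}
M_n:=\frac{\psi_n}{\det A}\,A,\qquad
\psi_n:=(\det A)^{n/2}\exp\Big(\frac12\int_0^x\tr(A^{-1}B)\,dy\Big).
\end{equation}
The factor $A/\det A$ turns the leading coefficient $JA$ into $J$. The scalar $\psi_n$ removes the trace of the first order coefficient. What remains is $J$ times a traceless matrix, and such a product is symmetric, so it causes no loss (Sections \ref{sec:linear} and \ref{sec:lin}). Smooth solutions are then constructed by adding a fourth order viscosity (Section \ref{sec:reg}). Only integer orders $n$ are ever estimated. Real exponents $s$, continuity in time and continuity in the datum all follow from one bound on Fourier tails (Section \ref{sec:local}).

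The general scheme is not new. Scalar gauges and weights of this kind appear in Craig--Kappeler--Strauss \cite{CKS}, Hayashi--Ozawa \cite{HO} and Lim--Ponce \cite{LP}. Among later works using them, the closest in spirit are Benzoni-Gavage--Danchin--Descombes \cite{BDD} on Korteweg fluids and Mietka \cite{Mie} on quasi-linear KdV equations. Artificial viscosity is used in \cite{KPV,Ian}. Section \ref{sec:local} is a direct instance of the Bona--Smith approximation \cite{BSm} and of the nonlinear interpolation of Tartar \cite{Tar} and Bona--Scott \cite{BSc}; a general form for quasi-linear flows is due to Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. In the Hamiltonian case, $M_n$ corresponds to the principal part of the paradifferential energy of \cite{Ian}. The simplification here comes from observing that multiplication by \eqref{Mn} needs no correction, and that it serves the fully nonlinear case as well.

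\medskip
\noindent{\bf Comments on the hypotheses.} Ellipticity makes $M_n$ positive. Apart from the symmetry of $A$ and the invariance of $X^s$, Hypotheses \ref{hypH} and \ref{hypP} are used only to make $\psi_n$ periodic, that is, to ensure that
\begin{equation}\label{mean}
\int_\T\tr(A^{-1}B)\,dx=0 .
\end{equation}
If $f$ does not depend on $z_3$, this reads $\int_\T\mathrm{Re}\,\del_{z_2}f\,dx=0$. It is then the Mizohata-type condition of Chihara \cite{Chi}, which Kondo and Okamoto \cite{KO} proved to be necessary and sufficient for well-posedness in $H^s$, $s>5/2$, when $f$ is a polynomial.

\section{Linear operators}\label{sec:linear}

The proof rests on the following identity.

\begin{lemma}[{\bf Cancellation}]\label{key}
Let $A,Q\in C^1(\T;\R^{2\times2})$, with $A$ symmetric and positive definite. Let $\psi\in C^1(\T;\R)$ satisfy $2\psi_x=\psi\tr(A^{-1}Q)$, and set
\[
M:=\frac{\psi}{\det A}\,A,\qquad S:=\psi J\Big(A^{-1}Q-\tfrac12\tr(A^{-1}Q)\,\mathrm{Id}\Big).
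\]
Then for every $v\in H^2$
\[
\big(Mv,\,J(Av_{xx}+Qv_x)\big)=-\tfrac12(v,S_xv).
\]
\end{lemma}

\begin{proof}
A symmetric $2\times2$ matrix satisfies $AJA=(\det A)J$, so $MJ=\psi JA^{-1}$. Since $M$ is symmetric, the left hand side equals
\[
(v,\psi Jv_{xx})+(v,\psi JA^{-1}Qv_x)=-(v,\psi_xJv_x)+(v,\psi JA^{-1}Qv_x)=(v,Sv_x).
\]
Here we integrated by parts and used that $Jv_x$ is pointwise orthogonal to $v_x$. The matrix $S$ is $J$ times a traceless matrix, and
\[
J\begin{pmatrix}p&q\\ r&-p\end{pmatrix}=\begin{pmatrix}-r&p\\ p&q\end{pmatrix}.
\]
Thus $S$ is symmetric, and a second integration by parts gives $(v,Sv_x)=-\frac12(v,S_xv)$.
\end{proof}

The viscous term is compatible with any positive weight.

\begin{lemma}[{\bf Viscosity}]\label{visc}
Let $M\in C^2(\T;\R^{2\times2})$ be symmetric with $M\geq c\,\mathrm{Id}$, $c>0$. Then $-(Mv,\del_x^4v)\leq C\|v\|_0^2$ for all $v\in H^4$, with $C$ depending only on $c$ and $\|M\|_{C^2}$.
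\end{lemma}

\begin{proof}
Integrating by parts twice and using $\|v_x\|_0^2\leq\|v\|_0\|v_{xx}\|_0$, we get
\begin{align*}
-(Mv,\del_x^4v)&=-(Mv_{xx}+2M_xv_x+M_{xx}v,\,v_{xx})\\
&\leq-c\|v_{xx}\|_0^2+C\|v\|_0^{1/2}\|v_{xx}\|_0^{3/2}+C\|v\|_0\|v_{xx}\|_0 .
\end{align*}
The claim follows from Young's inequality.
\end{proof}

\section{Linearization of the equation}\label{sec:lin}

Throughout this section $A$, $B$, $\cL_n$ and $M_n$ are those associated with the function called $u$. We begin by identifying the leading terms of the differentiated equation and of the equation for a difference.

\begin{lemma}[{\bf Remainders}]\label{rem}
Let $\|u\|_5\leq K$.
\begin{itemize}
\item[(i)] If $u$ is smooth and $n\geq5$ is an integer, then $\|\del_x^n\cG(u)-\cL_n\del_x^nu\|_0\leq C_{n,K}\|u\|_n$.
\item[(ii)] If $\|\tilde u\|_5\leq K$ and $w:=\tilde u-u$, then $\|\cG(\tilde u)-\cG(u)-\cL_0w\|_0\leq C_K\|w\|_0$.
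\end{itemize}
\end{lemma}

\begin{proof}
The convolution term obeys both bounds, so we only consider $G(Zu)$.

(i) Put $z:=Zu$ and $z^{(k)}:=\del_x^kz$. For $n\geq3$ we have
\begin{equation}\label{chain}
\del_x^n[G(z)]=G'(z)z^{(n)}+n\,[G'(z)]_x\,z^{(n-1)}+r_n ,
\end{equation}
where $r_n$ is a linear combination, with coefficients depending only on $n$, of terms
\begin{equation}\label{terms}
G^{(m)}(z)\big[z^{(k_1)},\dots,z^{(k_m)}\big],\qquad n-2\geq k_1\geq\dots\geq k_m\geq1,\qquad k_1+\dots+k_m=n .
\end{equation}
This follows by induction, since $r_3=G'''(z)[z_x,z_x,z_x]$ and $r_{n+1}=\del_xr_n+n[G'(z)]_{xx}z^{(n-1)}$.

The first two terms on the right of \eqref{chain} add up to $A\del_x^{n+2}u+(nA_x+B)\del_x^{n+1}u$, plus terms linear in $\del_x^nu$ and $\del_x^{n-1}u$. The coefficients of the latter depend only on $z$ and $z_x$, so they are bounded by $C_{n,K}$ by \eqref{sob}.

In \eqref{terms} we have $m\geq2$. We estimate $z^{(k_1)}$ in $L^2$ and the other factors in $L^\infty$. By \eqref{sob}, the $L^2$ norm of \eqref{terms} is at most
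\[
C_{n,K}\,\|u\|_{k_1+2}\prod_{i\geq2}\|u\|_{k_i+3}.
\]
By \eqref{interp} with $\alpha=5$ and $\beta=n$, this is at most $C_{n,K}K^{m-1}\|u\|_n$, provided that
\[
(k_1-3)_++\sum_{i\geq2}(k_i-2)_+\leq n-5 .
\]
If $k_2\leq2$, this holds because $k_1\leq n-2$ and $n\geq5$. If $k_2\geq3$, the left side is at most $(k_1-3)+(k_2-2)+\sum_{i\geq3}k_i=n-5$.

(ii) By Taylor's formula, at every point
\[
|G(Z\tilde u)-G(Zu)-Aw_{xx}-Bw_x|\leq C_K\big(|w|+|Zw|^2\big).
\]
By \eqref{sob} and \eqref{interp}, the $L^2$ norm of $|Zw|^2$ is at most $\|w\|_3\|w\|_2\leq\|w\|_0\|w\|_5\leq2K\|w\|_0$.
\end{proof}

The next lemma is where the structure of $f$ enters.

\begin{lemma}[{\bf Periodicity of the weight}]\label{period}
If $u\in X^5$ and $\|u\|_3\leq2R$, then \eqref{mean} holds.
\end{lemma}

\begin{proof}
By \eqref{sob} and \eqref{ell}, the matrix $A$ is positive definite on $\T$.

\emph{Hamiltonian case.} Let $L(z_1,z_2):=\frac12(|z_2|^2-F(z_1,z_2))$. Write $\nabla_j$ for the real gradient in $z_j$, which acts on real functions as $2\del_{\bar z_j}$, and put $L_{jk}:=D_{z_k}\nabla_jL$. Hypothesis \ref{hypH} says that
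\[
G(Zu)=\del_x\big[\nabla_2L(u,u_x)\big]-\nabla_1L(u,u_x).
\]
The derivative of the right hand side with respect to $u$, in the direction $h$, is
\[
(L_{22}h_x+L_{21}h)_x-L_{12}h_x-L_{11}h .
\]
Reading off the coefficients of $h_{xx}$ and $h_x$, we find $A=L_{22}$ and $B=A_x+L_{21}-L_{12}$. The matrix $L_{21}-L_{12}$ is antisymmetric and $A^{-1}$ is symmetric, so their product has zero trace. Therefore $\tr(A^{-1}B)=\tr(A^{-1}A_x)=(\log\det A)_x$, which has zero mean.

\emph{Parity preserving case.} Since $G$ is even in $z_2$, the matrix $A(z)$ is even in $z_2$ and $B(z)$ is odd in $z_2$. Since $u$ is even, $Zu(-x)=(u(x),-u_x(x),u_{xx}(x))$. Hence $\tr(A^{-1}B)$ is an odd function of $x$.
\end{proof}

\begin{de}[{\bf Controlled functions}]
Let $I=[0,\tau]$ and $K>0$. A function $u\in C^0(I;X^5)\cap C^1(I;H^3)$ is \emph{$K$-controlled} on $I$ if, for all $t\in I$,
\[
\|u(t)\|_3\leq2R,\qquad\|u(t)\|_5\leq K,\qquad\|u_t(t)\|_3\leq K .
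\]
\end{de}

\begin{prop}[{\bf Energy estimate}]\label{energy}
Let $u$ be $K$-controlled on $I$ and let $n\geq0$ be an integer. There is $\mu_n\geq1$, independent of $u$ and $K$, such that
\begin{equation}\label{equiv}
\mu_n^{-1}\,\mathrm{Id}\leq M_n\leq\mu_n\,\mathrm{Id}.
\end{equation}
If $0\leq\e\leq1$ and $v\in C^0(I;H^4)\cap C^1(I;L^2)$ satisfies $v_t+\e\del_x^4v=\cL_nv+g$, then
\begin{equation}\label{en}
\frac{d}{dt}(M_nv,v)\leq C_{n,K}\,\|v\|_0\big(\|v\|_0+\|g\|_0\big).
\end{equation}
No parity is required of $v$.
\end{prop}

\begin{proof}
The function $Zu$ takes values in the compact ball $|z|\leq2R$, on which $A$ is positive definite and $A,A^{-1},B$ are bounded. In view of \eqref{Mn}, this gives \eqref{equiv}.

By Lemma \ref{period} the function $\psi_n$ is periodic. Since $(\log\det A)_x=\tr(A^{-1}A_x)$, it satisfies $2\del_x\psi_n=\psi_n\tr(A^{-1}Q)$ with $Q:=nA_x+B$. By \eqref{sob} we have $Zu(t)\in C^2(\T)$, and $\del_xZu$, $\del_x^2Zu$, $\del_tZu$ are bounded by $K$. So Lemma \ref{key} applies at each time, and with $S$ as in that lemma
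\[
\|M_n\|_{C^2(\T)}+\|\del_tM_n\|_{L^\infty}+\|S_x\|_{L^\infty}\leq C_{n,K}.
\]
We obtain
\[
\frac{d}{dt}(M_nv,v)=\big((\del_tM_n)v,v\big)-(v,S_xv)-2\e(M_nv,\del_x^4v)+2(M_nv,g).
\]
Lemma \ref{visc} bounds the third term from above, and \eqref{en} follows.
\end{proof}

\begin{coro}[{\bf Lipschitz estimate}]\label{stab}
Let $u,\tilde u\in C^0(I;H^5)\cap C^1(I;H^3)$ solve \eqref{real}. If $u$ is $K$-controlled and $\|\tilde u(t)\|_5\leq K$ on $I$, then
\[
\|\tilde u(t)-u(t)\|_0\leq\mu_0\,e^{C_Kt}\,\|\tilde u(0)-u(0)\|_0,\qquad t\in I .
\]
\end{coro}

\begin{proof}
By Lemma \ref{rem}(ii), $w=\tilde u-u$ satisfies $w_t=\cL_0w+g$ with $\|g\|_0\leq C_K\|w\|_0$. Apply Proposition \ref{energy} with $n=0$ and $\e=0$, and then Gronwall's lemma.
\end{proof}

\section{Regularization}\label{sec:reg}

In this section we solve \eqref{real} for smooth data, by letting $\e\to0$ in
\begin{equation}\label{reg}
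u_t+\e\del_x^4u=\cG(u),\qquad u(0)=u_0,\qquad 0<\e\leq1 .
\end{equation}

\begin{theo}[{\bf Smooth solutions}]\label{smooth}
There are constants $T,K>0$ with the following property. For every smooth $u_0\in X^5$ with $\|u_0\|_5\leq R$, equation \eqref{real} has a solution $u$ with $u(0)=u_0$ which is $K$-controlled on $[0,T]$ and such that, for every integer $n\geq5$,
\begin{equation}\label{tame}
u\in C^1([0,T];H^n),\qquad\sup_{t\in[0,T]}\|u(t)\|_n\leq C_n\|u_0\|_n .
\end{equation}
\end{theo}

\begin{proof}
\emph{First step: the viscous problem.} We write \eqref{reg} as
\begin{equation}\label{duh}
u(t)=e^{-\e t\del_x^4}u_0+\int_0^te^{-\e(t-t')\del_x^4}\,\cG(u(t'))\,dt' .
\end{equation}
The Fourier multiplier $e^{-\e t\del_x^4}$ preserves parity and maps $H^\sigma$ to $H^{\sigma+j}$ with norm at most $C_j(1+(\e t)^{-j/4})$. For $j\leq3$ this is integrable at $t=0$. By \eqref{lip} and the case $j=2$, the contraction principle solves \eqref{duh} in $X^7$ for a time depending only on $\e$ and on a bound for $\|u_0\|_7$. We thus have a maximal solution $u\in C^0([0,T_\e);X^7)$, and $\|u(t)\|_7$ is unbounded if $T_\e<\infty$.

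If $u$ is continuous with values in $H^n$, then $\cG(u)$ is continuous with values in $H^{n-2}$. Since $u_0$ is smooth, \eqref{duh} and the case $j=3$ show that $u$ is continuous with values in $H^{n+1}$. By induction, $u$ belongs to $C^1([0,T_\e);H^n)$ for all $n$ and solves \eqref{reg}.

\smallskip
\emph{Second step: a priori estimates.} Suppose that $u$ is $K$-controlled on $[0,\tau]$, for some $K$ and some $\tau<T_\e$. For $n\geq5$ set
\[
E_n:=\|u\|_0^2+(M_n\del_x^nu,\del_x^nu).
\]
By \eqref{equiv} there is $\kappa_n\geq1$, \emph{independent of $K$}, such that $\kappa_n^{-1}\|u\|_n^2\leq E_n\leq\kappa_n\|u\|_n^2$. By Lemma \ref{rem}(i), the function $v=\del_x^nu$ satisfies $v_t+\e\del_x^4v=\cL_nv+g$ with $\|g\|_0\leq C_{n,K}\|u\|_n$. Also $\frac d{dt}\|u\|_0^2\leq2(u,\cG(u))\leq C_K\|u\|_5^2$, by \eqref{lip}. Proposition \ref{energy} therefore gives $E_n'\leq2\lambda_{n,K}E_n$ for some $\lambda_{n,K}>0$ independent of $\e$. Hence
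\begin{equation}\label{apriori}
\|u(t)\|_n\leq\kappa_n\,e^{\lambda_{n,K}t}\,\|u_0\|_n,\qquad t\in[0,\tau],\quad n\geq5 .
\end{equation}

\smallskip
\emph{Third step: a uniform time of existence.} Put $\rho:=\kappa_5R+1$. Using \eqref{lip}, fix $K$ such that $3\rho+\|\cG(h)\|_3\leq K$ whenever $\|h\|_5\leq3\rho$. Then fix $T>0$ such that
\[
KT\leq R/2,\qquad e^{\lambda_{5,K}T}\leq2,\qquad e^{\lambda_{7,K}T}\leq2 .
\]
These choices involve neither $u_0$ nor $\e$. Let $\e$ be so small that $\e\kappa_7\|u_0\|_7\leq1$. The inequalities
\begin{equation}\label{boot}
\|u(t)\|_3\leq2R,\qquad\|u(t)\|_5+\e\|u(t)\|_7\leq3\rho
\end{equation}
are strict at $t=0$. Suppose that they hold on $[0,\tau]$, where $\tau\leq T$ and $\tau<T_\e$. Then $\|u_t\|_3\leq\e\|u\|_7+\|\cG(u)\|_3\leq K$, so $u$ is $K$-controlled on $[0,\tau]$. Integrating $u_t$ in time, and using \eqref{apriori} for $n=5$ and $n=7$, we find on this interval
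\[
\|u(t)\|_3\leq R+KT\leq\tfrac32R,\qquad
\|u(t)\|_5+\e\|u(t)\|_7\leq2\big(\kappa_5R+\e\kappa_7\|u_0\|_7\big)\leq2\rho .
\]
By continuity, \eqref{boot} holds on all of $[0,T]\cap[0,T_\e)$. In particular $\|u(t)\|_7$ is bounded there. So $T_\e>T$, the solution is $K$-controlled on $[0,T]$, and \eqref{apriori} holds with $\tau=T$ for every $n\geq5$.

\smallskip
\emph{Fourth step: the limit.} By \eqref{apriori}, \eqref{reg} and \eqref{lip}, the viscous solutions are bounded in $C^1([0,T];H^n)$ for every $n$, uniformly for small $\e$. The embedding $H^{n+1}\subset H^n$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal argument, along some sequence $\e\to0$ the solutions converge in $C^0([0,T];H^n)$ for every $n$. By \eqref{reg} and \eqref{lip}, so do their time derivatives. The limit solves \eqref{real}, is $K$-controlled, and satisfies \eqref{tame}.
\end{proof}

\section{Local existence}\label{sec:local}

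It remains to pass from smooth data to data in $H^s$. Let $T$ and $K$ be given by Theorem \ref{smooth}.

\begin{prop}\label{final}
Let $s\geq5$ be real and let $u_0$ belong to $\mathcal B^s:=\{h\in X^s:\|h\|_5\leq R\}$.
\begin{itemize}
\item[(i)] Problem \eqref{NLS} has a solution $u\in C^0([0,T];X^s)\cap C^1([0,T];H^{s-2})$, and $\|u(t)\|_s\leq C_s\|u_0\|_s$ on $[0,T]$.
\item[(ii)] If $0<\tau\leq T$, every solution of \eqref{NLS} in $C^0([0,\tau];H^5)\cap C^1([0,\tau];H^3)$, even or not, coincides with $u$ on $[0,\tau]$.
\item[(iii)] The map $u_0\mapsto u$ is continuous from $\mathcal B^s$, with the $H^s$ norm, to $C^0([0,T];H^s)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $j\geq0$ let $\Pi_j$ be the projection on the Fourier modes with $\jk<2^j$, and let $\Pi_j^\perp:=\mathrm{Id}-\Pi_j$. Note that $\Pi_0=0$. The function $\Pi_ju_0$ is smooth and lies in $\mathcal B^s$; let $u^j$ be the solution with this datum given by Theorem \ref{smooth}. By Corollary \ref{stab}, the sequence $u^j$ is Cauchy in $C^0([0,T];X^0)$, and its limit $u$ satisfies
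\[
\|u(t)-u^j(t)\|_0\leq C\|\Pi_j^\perp u_0\|_0 .
\]
Let $n:=\lfloor s\rfloor+1$. Combining this with \eqref{tame}, we get for all $t\in[0,T]$
\begin{equation}\label{tail0}
\|\Pi_j^\perp u(t)\|_0\leq\|u(t)-u^j(t)\|_0+2^{-jn}\|u^j(t)\|_n\leq C_s\,a_j(u_0),
\end{equation}
where $a_j(h):=\|\Pi_j^\perp h\|_0+2^{-jn}\|\Pi_jh\|_n$. For $\ell\geq0$ define the seminorm
\[
\delta_\ell(h):=\Big(\sum_{j\geq\ell}4^{js}a_j(h)^2\Big)^{1/2}.
\]
Since $0<s<n$, summing two geometric series gives
\begin{equation}\label{geom}
\delta_\ell(h)^2\leq\delta_0(h)^2\leq2\sum_{k\in\Z}|\hat h(k)|^2\Big(\sum_{2^j\leq\jk}4^{js}+\jk^{2n}\sum_{2^j>\jk}4^{j(s-n)}\Big)\leq C_s\|h\|_s^2 .
\end{equation}
In particular $\delta_\ell(u_0)\to0$ as $\ell\to\infty$. We split the frequencies into the blocks $2^j\leq\jk<2^{j+1}$ and use \eqref{tail0} on each block. This gives the tail bound
\begin{equation}\label{tail}
\|\Pi_\ell^\perp u(t)\|_s\leq\Big(\sum_{j\geq\ell}4^{(j+1)s}\|\Pi_j^\perp u(t)\|_0^2\Big)^{1/2}\leq C_s\,\delta_\ell(u_0),\qquad t\in[0,T].
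\end{equation}
For $\ell=0$, \eqref{tail} and \eqref{geom} give $\|u(t)\|_s\leq C_s\|u_0\|_s$. For $\ell\to\infty$, \eqref{tail} shows that the functions $\Pi_\ell u\in C^0([0,T];X^s)$ converge to $u$ in $H^s$ uniformly in time. Hence $u\in C^0([0,T];X^s)$.

The sequence $u^j$ is bounded in $C^0([0,T];H^5)$, so by interpolation it converges to $u$ in $C^0([0,T];H^3)$. By \eqref{lip} we may pass to the limit in the integrated equation and obtain
\[
u(t)=u_0+\int_0^t\cG(u(t'))\,dt' .
\]
By \eqref{lip} again, $\cG(u)\in C^0([0,T];H^{s-2})$. Thus $u$ belongs to $C^1([0,T];H^{s-2})$ and solves \eqref{NLS}. Finally, the Fourier coefficients of $u^j(t)$ and $u^j_t(t)$ converge to those of $u(t)$ and $u_t(t)$, so $u$ is $K$-controlled by Fatou's lemma.

(ii) Let $\tilde u$ be such a solution, and choose $K'\geq K$ with $\|\tilde u(t)\|_5\leq K'$ on $[0,\tau]$. Since $u$ is also $K'$-controlled, Corollary \ref{stab} gives $\tilde u=u$.

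(iii) Let $\tilde u$ be the solution with datum $\tilde u_0\in\mathcal B^s$. We use Corollary \ref{stab} for the low frequencies and \eqref{tail} for the high ones. Since $\delta_\ell(\tilde u_0)\leq\delta_\ell(u_0)+C_s\|\tilde u_0-u_0\|_s$ by \eqref{geom}, we get
\begin{align*}
\|\tilde u(t)-u(t)\|_s&\leq2^{\ell s}\|\tilde u(t)-u(t)\|_0+C_s\big(\delta_\ell(\tilde u_0)+\delta_\ell(u_0)\big)\\
&\leq C_s'\big(2^{\ell s}\|\tilde u_0-u_0\|_s+\delta_\ell(u_0)\big).
\end{align*}
Let first $\tilde u_0\to u_0$ in $H^s$, and then $\ell\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Hypothesis \ref{hypE}, condition \eqref{ell} holds for every $R>0$. Let $T(R)$ be the corresponding time in Theorem \ref{smooth}. Apply Proposition \ref{final} with $R:=\lfloor\|u_0\|_5\rfloor+1$, and restrict the solution to $[0,T]$ with $T:=\min\{T(1),\dots,T(R)\}$. This $T$ is a non-increasing function of $\|u_0\|_5$. The constant in \eqref{bound} depends only on $f$, $s$, $R$ and the upper bound $2\pi\|P\|_{C^1}$ for $\|P\|_{L^1}$.
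\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{small}}]
Since $A(0)=\mathrm{Id}$, there is $r_0>0$ such that \eqref{ell} holds with $R=r_0$. Apply Proposition \ref{final} with this $R$.
\end{proof}

\end{document}
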